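\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tq}{{\tilde q}}
\newcommand{\tr}{{\tilde r}}
\newcommand{\tmu}{{\tilde\mu}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of Strichartz estimates for Klein-Gordon equations]
{A short proof of Strichartz estimates for Klein-Gordon equations on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Klein-Gordon equations, asymptotically hyperbolic manifolds, Strichartz estimates, resolvent estimates}
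\subjclass[2020]{35L05, 35B40, 58J45}

\begin{document}

\begin{abstract}
We give a short proof of the global-in-time Strichartz estimates of Dai and Wang for Klein-Gordon equations on non-trapping asymptotically hyperbolic manifolds. It covers all their exponents, including the double endpoint. The inputs are the standard weighted $L^2$ resolvent bound and the classical local-in-time Strichartz estimate. They are linked by a one-dimensional energy inequality, Sobolev embedding on the boundary at infinity, and finite speed of propagation. No kernel estimate for the spectral measure and no long-time dispersive estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new and shorter proof of the main theorem of Dai and Wang \cite{DW}, a global-in-time Strichartz estimate for the Klein-Gordon equation on non-trapping asymptotically hyperbolic manifolds.

\subsection{Background on Strichartz estimates}
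On hyperbolic space, waves satisfy Strichartz estimates for more exponents than on Euclidean space. Anker-Pierfelice-Vallarino \cite{APV} and Anker-Pierfelice \cite{AP} proved such estimates from explicit formulas for the propagator. For variable curvature, Chen and Hassell \cite{CH1,CH2} constructed a global high-energy parametrix and described the kernel of the microlocalized spectral measure. Sire-Sogge-Wang-Zhang \cite{SSWZ} applied this description to the shifted wave equation, and Dai and Wang \cite{DW} applied it to the case of positive mass.

The proof in \cite{DW}, the only one we know of, estimates oscillatory integrals separately at low and high frequencies. It then uses a Kunze-Stein inequality and the Christ-Kiselev lemma, and it adapts a further microlocal argument from \cite{SSWZ} for the double endpoint. We use none of these steps, nor the Chen-Hassell construction.

\subsection{Geometric and linear setting}
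Let $M$ be a compact manifold of dimension $n\geq2$ with interior $M^\circ$ and boundary $Y$. A metric $g$ on $M^\circ$ is \emph{asymptotically hyperbolic} if, for a suitable boundary defining function $x$,
\begin{equation}\label{eq:metric}
g=\frac{dx^2+h(x)}{x^2}
\end{equation}
in a collar of $Y$, where $h(x)$ is a family of metrics on $Y$ that is smooth up to $x=0$. It is \emph{non-trapping} if every geodesic tends to $Y$ in both directions. Fix $\kappa>0$ and write
\[
H_0:=-\Delta_g-\frac{(n-1)^2}{4},\qquad D:=\sqrt{H_0+\kappa^2},\qquad \|f\|_{H^s_r}:=\|D^sf\|_{L^r},\qquad H^s:=H^s_2 .
\]
The spectral hypotheses below ensure that $H_0\geq0$, so $D\geq\kappa$. We study the Cauchy problem
\begin{equation}\label{eq:KG}
(\partial_t^2+H_0+\kappa^2)\phi=F,\qquad (\phi,\partial_t\phi)|_{t=0}=(\psi_0,\psi_1).
\end{equation}
Call $(q,r,\mu)$ \emph{admissible} if $2\leq q\leq\infty$, $2<r\leq\infty$ and
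\begin{equation}\label{eq:adm}
\mu>n\Big(\frac12-\frac1r\Big)-\min\Big\{\frac1q,\ \frac{n-1}{2}\Big(\frac12-\frac1r\Big)\Big\}.
\end{equation}
The admissible triples form exactly the set $\Lambda_w\cup\Lambda_e$ of \cite{DW}, the two parts corresponding to the two terms in the minimum. They have $\mu>0$, and they stay admissible when $\mu$ is slightly decreased or $q$ is slightly increased.

\begin{theorem}[{\cite[Theorem 1.1]{DW}}]\label{thm:main}
Let $(M^\circ,g)$ be non-trapping and asymptotically hyperbolic, with $n\geq2$. Suppose that $H_0$ has neither negative eigenvalues nor a resonance at zero. If $(q,r,\mu)$ and $(\tq,\tr,\tmu)$ are admissible, then solutions of \eqref{eq:KG} satisfy
\[
\|\phi\|_{L^\infty_t(I;H^\mu)}+\|\partial_t\phi\|_{L^\infty_t(I;H^{\mu-1})}+\|\phi\|_{L^q_t(I;L^r_z)}
\lesssim\|\psi_0\|_{H^\mu}+\|\psi_1\|_{H^{\mu-1}}+\|F\|_{L^{\tq'}_t(I;H^{\mu+\tmu-1}_{\tr'})}
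\]
uniformly over intervals $I=[0,T)$, $0<T\leq\infty$.
\end{theorem}

\subsection{Method of proof}
Divide $M^\circ$ into cells of unit size. By finite speed of propagation, the Strichartz norm over a unit time interval is controlled by an $\ell^p$ sum of the $L^2$ norms on the cells, with $p$ slightly larger than $2$. A wave of angular frequency $\nu$ that has passed far beyond the radius $\log\nu$ is spread over exponentially many cells, so this sum is small. We express this gain through a weight $W$ and prove an $L^2$ resolvent estimate with that weight. The estimate loses an arbitrarily small power of the frequency, which the strict inequality \eqref{eq:adm} allows.

Several of these ideas come from earlier work. Weights centered at the radius $\log\nu$ are due to Bouclet \cite{Bou}, building on Froese-Hislop \cite{FH}. Bouclet's Theorem 1.1, proved by Mourre theory, implies our estimate \eqref{eq:WRW} at large real energies. We give an elementary proof that covers all energies, including the threshold. The one-dimensional model and its translation symmetry were used by Guillarmou \cite{Gui1}, and the energy function in Section \ref{sec:ode} is of the kind used by Cardoso-Vodev \cite{CV}. The passage from resolvent bounds to $L^2_t$ bounds is Kato's \cite{Kato}.

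The combination of local Strichartz estimates with local decay goes back to Smith-Sogge \cite{SS} and Staffilani-Tataru \cite{ST}; see \cite{BGH,HSTZ} for the Schr\"odinger equation with hyperbolic ends. Those arguments need a Strichartz or dispersive estimate near infinity. Here its place is taken by the embedding \eqref{eq:embed}. This, together with the splitting \eqref{eq:split} that treats all exponents at once, appears to be new.

\begin{remark}
Besides basic facts on manifolds of bounded geometry, we quote only Propositions \ref{prop:LAP} and \ref{prop:local}. Neither reflects the improved dispersion in Theorem \ref{thm:main}: their analogues hold on $\R^3$, where the theorem is false. The non-trapping and spectral hypotheses are used only through Proposition \ref{prop:LAP}.
\end{remark}

Section \ref{sec:prep} fixes notation and states the two quoted results. Section \ref{sec:res} proves the resolvent estimate with the weight $W$, and Section \ref{sec:mult} proves local estimates for space-time multipliers. Section \ref{sec:main} deduces Theorem \ref{thm:main}.

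\section{Preparation}\label{sec:prep}

Throughout, $\|\cdot\|$ is an $L^2$ norm or an operator norm on $L^2$, and $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$. We write $R(\zeta):=(H_0-\zeta)^{-1}$ and $I_j:=[j,j+1]$. Constants may depend on $g$, $\kappa$ and the exponents.

After rescaling $x$, we may assume that \eqref{eq:metric} holds on the collar $\{x\leq1\}$. Put $\rho:=-\log x$, so that $g=d\rho^2+e^{2\rho}h(e^{-\rho})$ on the end $\{\rho>0\}=\R_+\times Y$. For a parameter $0<\delta<1/2$, set
\[
w(s):=\min\{1,e^{-\delta s}\},\qquad \omega:=w(\rho).
\]

The manifold $M^\circ$ has bounded geometry. We fix a maximal $1$-separated set $\{z_\alpha\}$ and a measurable partition of $M^\circ$ into cells $E_\alpha\subset B(z_\alpha,1)$. A ball of fixed radius meets a bounded number of cells. For $p\geq2$, define
\[
\|f\|_{Z^p}:=\Big(\sum_\alpha\|f\|_{L^2(E_\alpha)}^p\Big)^{1/p}\leq\|f\| .
\]

The first quoted result is the limiting absorption principle.

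\begin{proposition}\label{prop:LAP}
Under the hypotheses of Theorem \ref{thm:main}, $\|\omega R(\zeta)\omega\|\lesssim\jb{\zeta}^{-1/2}$ for all $\zeta\in\C\setminus[0,\infty)$.
\end{proposition}

This combines two published facts. First, $\omega R(\sigma^2)\omega$ continues meromorphically from $\{\Im\sigma>0\}$ across the real axis, with no poles on $\R\setminus\{0\}$; see \cite{MM,Maz,Gui2} and the summary in \cite[Section 1]{CH2}. The spectral hypotheses say that there are no other poles in $\{\Im\sigma\geq0\}$. Second, for non-trapping metrics Vodev \cite{Vod} proved
\[
\|\jb{\rho}^{-1}R(E\pm i\varepsilon)\jb{\rho}^{-1}\|\lesssim E^{-1/2},\qquad E\gg1,\quad 0<\varepsilon\leq1 .
\]
His assumptions are verified for \eqref{eq:metric} in \cite[Section 2]{Gui1}; see also \cite[Section 1]{Bou}. By these facts and the spectral theorem, $(\sigma+i)\omega R(\sigma^2)\omega$ is bounded on $\R$ and is $O(\jb{\sigma})$ in the upper half-plane. The Phragm\'en-Lindel\"of principle then shows that it is bounded there.

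The second quoted result holds on any manifold of bounded geometry.

\begin{proposition}\label{prop:local}
If $(q,r,\mu)$ is admissible, then $\|e^{\pm itD}f\|_{L^q_t(I_j;L^r_z)}\lesssim\|D^\mu f\|$, uniformly in $j\in\mathbb Z$.
\end{proposition}

We recall its published form and the routine reduction to it. Let
\[
2<q_1\leq\infty,\qquad 2\leq r_1<\infty,\qquad \frac2{q_1}=(n-1)\Big(\frac12-\frac1{r_1}\Big),\qquad s_1=n\Big(\frac12-\frac1{r_1}\Big)-\frac1{q_1}\in[0,1].
\]
By Kapitanskii \cite{Kap} and Mockenhaupt-Seeger-Sogge \cite{MSS}, solutions of $(\partial_t^2-\Delta_{\mathsf g}+c)u=0$ on $\R^n$ satisfy
\[
\|u\|_{L^{q_1}([0,1];L^{r_1})}\lesssim\|(u,\partial_tu)(0)\|_{H^{s_1}\times H^{s_1-1}} .
\]
The constant is uniform over metrics $\mathsf g$ that are uniformly elliptic and bounded in $C^\infty$; see \cite{Tat} or \cite[Section 2]{CS}.

Split the data $(f,\pm iDf)$ by a uniform partition of unity on $M^\circ$. The squared $H^{s_1}\times H^{s_1-1}$ norms of the pieces sum to $O(\|D^{s_1}f\|^2)$, by interpolation between the orders $-1,0,1$. For a fixed short time each piece stays in one chart, and the charts have bounded overlap. Summing the squares and using unitarity gives the estimate for $(q_1,r_1,s_1)$ on every $I_j$.

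Given an admissible triple, take $1/q_1$ slightly below the minimum in \eqref{eq:adm}, or $q_1=\infty$ if $q=\infty$. Then $q_1\geq q$, $r_1<r$ and $\mu-s_1>n(1/r_1-1/r)$. The proposition follows from H\"older's inequality in $t$ and the Sobolev inequality $\|u\|_{L^r}\lesssim\|(1-\Delta_g)^{(\mu-s_1)/2}u\|_{L^{r_1}}$.

\section{Resolvent estimates with an angular weight}\label{sec:res}

On the end, write $dV_g=\Theta^2\,d\rho\,dV_{h(0)}$. Then $\Theta=e^{(n-1)\rho/2}J$, where $J>0$ is smooth in $(x,y)$ and $J=1$ at $x=0$. Multiplication by $\Theta$ identifies $L^2(\{\rho>0\},dV_g)$ unitarily with $L^2(\R_+\times Y,d\rho\,dV_{h(0)})$. Let $\Omega:=(1-\Delta_{h(0)})^{1/2}$. Since $\Delta_g=\Theta^{-2}\partial_\rho\Theta^2\partial_\rho+e^{-2\rho}\Delta_{h(x)}$ and $\partial_\rho^2\Theta/\Theta=(n-1)^2/4+O(x)$, we have
\begin{equation}\label{eq:model}
\Theta H_0\Theta^{-1}=-\partial_\rho^2+e^{-2\rho}\Omega^2+e^{-\rho}Q,
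\end{equation}
where $Q$ is an operator of order at most two in the vector fields $e^{-\rho}\partial_{y_i}$, with bounded coefficients.

Define $W$ on $L^2(M^\circ)$ to be the identity on $\{\rho\leq0\}$, and
\[
W:=\Theta^{-1}w(\rho-\log\Omega)\Theta=\Theta^{-1}\min\{1,(e^{-\rho}\Omega)^\delta\}\Theta\qquad\text{on }\{\rho>0\}.
\]
This operator is self-adjoint and commutes with functions of $\rho$. Since $\Omega\geq1$, it satisfies $\omega\leq W\leq1$.

\begin{proposition}\label{prop:W}
Let $0<\delta<1/2$, and define $p\in(2,\infty)$ by $\delta=(n-1)(\frac12-\frac1p)$. Then
\begin{align}
\|f\|_{Z^p}&\lesssim\|Wf\|,&&f\in L^2(M^\circ),\label{eq:embed}\\
\|WR(\zeta)W\|&\lesssim\jb{\zeta}^{-\frac12+4\delta},&&\zeta\in\C\setminus[0,\infty).\label{eq:WRW}
\end{align}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:W}}
We begin with \eqref{eq:embed}. Write $f=f_1+f_2$, where $f_2$ is supported in the end and $\Theta f_2=\mathbf 1_{\{\Omega\leq e^\rho\}}\Theta f$. Then $Wf_1=f_1$ and $\|Wf\|^2=\|f_1\|^2+\|Wf_2\|^2$, so only $f_2$ needs attention.

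Let $dS_\rho:=e^{(n-1)\rho}dV_{h(0)}$. Each slice $\{y:(\rho,y)\in E_\alpha\}$ has $h(0)$-diameter $O(e^{-\rho})$, hence bounded $S_\rho$-measure. H\"older's inequality on the slices, followed by Minkowski's inequality $\|\cdot\|_{\ell^p_\alpha L^2_\rho}\leq\|\cdot\|_{L^2_\rho\ell^p_\alpha}$, gives
\[
\|f_2\|_{Z^p}^2\lesssim\int_0^\infty\|f_2(\rho)\|_{L^p(dS_\rho)}^2\,d\rho
\approx\int_0^\infty e^{-2\delta\rho}\|\Theta f_2(\rho)\|_{L^p(Y)}^2\,d\rho .
\]
By the Sobolev inequality $\|\cdot\|_{L^p(Y)}\lesssim\|\Omega^\delta\cdot\|_{L^2(Y)}$, the last integral is at most a constant times $\|(e^{-\rho}\Omega)^\delta\Theta f_2\|^2=\|Wf_2\|^2$. This proves \eqref{eq:embed}.

For \eqref{eq:WRW}, put $\lambda:=\jb{\zeta}^{1/2}$. We need the following one-dimensional estimate.

\begin{lemma}\label{lem:ode}
Let $\zeta\in\C\setminus[0,\infty)$, let $v\in H^2(\R)$ vanish near $-\infty$, and set $f:=-v''+e^{-2s}v-\zeta v$. Then
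\[
\|wv\|\lesssim\lambda^{-1+2\delta}\|w^{-1}f\| ,
\]
with a constant depending only on $\delta$.
\end{lemma}

Granting the lemma, let $f\in WL^2$ and $u:=R(\zeta)f$. The weight $\omega$ is comparable to a constant on each unit ball. Thus interior elliptic estimates and interpolation on unit balls give
\begin{equation}\label{eq:elliptic}
\|\omega\nabla^{\leq k}u\|\lesssim\lambda^k\|\omega u\|+\lambda^{k-2}\|f\|,\qquad k=1,2 .
\end{equation}
Let $\chi:=\chi_0(\rho-\log\lambda)$, where $\chi_0$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. By \eqref{eq:model}, the function $v:=\chi\Theta u$ on $\R\times Y$ solves
\[
(-\partial_\rho^2+e^{-2\rho}\Omega^2-\zeta)v=\Theta(\chi f-f_0),\qquad
\Theta f_0:=2\chi'\partial_\rho(\Theta u)+\chi''\Theta u+\chi e^{-\rho}Q(\Theta u).
\]
We have $\omega^{-2}\approx\lambda^{2\delta}$ on the support of $\chi'$, and $\omega^{-2}e^{-\rho}\leq\lambda^{2\delta-1}$ on the support of $\chi$. Hence \eqref{eq:elliptic} yields
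\[
\|W^{-1}f_0\|\leq\|\omega^{-1}f_0\|
\lesssim\lambda^{2\delta}\|\omega\nabla^{\leq1}u\|+\lambda^{2\delta-1}\|\omega\nabla^{\leq2}u\|
\lesssim\lambda^{1+2\delta}\|\omega u\|+\lambda^{2\delta-1}\|f\| .
\]

On the eigenspace $\Omega=\nu$, the substitution $s=\rho-\log\nu$ turns $e^{-2\rho}\Omega^2$ into $e^{-2s}$ and $W$ into $w(s)$. Applying Lemma \ref{lem:ode} to each eigenspace and summing the squares, we get
\[
\|W\chi u\|\lesssim\lambda^{-1+2\delta}\big(\|W^{-1}f\|+\|W^{-1}f_0\|\big).
\]
Also $\|W(1-\chi)u\|\lesssim\lambda^\delta\|\omega u\|$ and $\|f\|\leq\|W^{-1}f\|$. Altogether,
\begin{equation}\label{eq:boot}
\|WR(\zeta)f\|\lesssim\lambda^{4\delta}\big(\lambda^{-1}\|W^{-1}f\|+\|\omega R(\zeta)f\|\big).
\end{equation}

We use \eqref{eq:boot} twice. For $f\in\omega L^2$, it combines with Proposition \ref{prop:LAP} to give $\|WR(\zeta)\omega\|\lesssim\lambda^{-1+4\delta}$. Replacing $\zeta$ by $\bar\zeta$ and taking adjoints, we get the same bound for $\omega R(\zeta)W$. Inserting this into \eqref{eq:boot} with $f\in WL^2$ gives $\|WR(\zeta)W\|\lesssim\lambda^{-1+8\delta}$, which is \eqref{eq:WRW}. \qed

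\subsection{Proof of Lemma \ref{lem:ode}}\label{sec:ode}
Write $V:=e^{-2s}$ and $\zeta=\sigma^2$ with $\Im\sigma>0$. We may assume that $w^{-1}f\in L^2$, and we set
\[
A:=\int|f|\big(|v'|+\lambda|v|\big)\,ds .
\]
Multiplying the equation by $\bar\sigma\bar v$, integrating, and taking imaginary parts gives
\begin{equation}\label{eq:imag}
\Im\sigma\int\big(|v'|^2+|\zeta||v|^2\big)\,ds\leq A .
\end{equation}
The function $\mathcal E:=|v'|^2+(|\zeta|-V)|v|^2$ vanishes at $\pm\infty$ and satisfies
\[
\mathcal E'=2V|v|^2+2\Re\big[\big((|\zeta|-\zeta)v-f\big)\bar v'\big].
\]
Since $\big||\zeta|-\zeta\big|=2|\sigma|\Im\sigma$, inequality \eqref{eq:imag} shows that the last term has $L^1$ norm at most $4A$. Therefore
\begin{equation}\label{eq:E}
\int V|v|^2\,ds\leq2A,\qquad \sup|\mathcal E|\leq8A .
\end{equation}

Now $|v'|^2+|\zeta||v|^2=\mathcal E+V|v|^2$, so the integral of the left side over any interval of length $L$ is $O((1+L)A)$. By \eqref{eq:E} we also have $\int_0^1|v|^2\lesssim A$, and the fundamental theorem of calculus then gives $|v(s)|^2\lesssim\jb{s}^2A$. Because $\lambda^2\leq|\zeta|+1$, these bounds imply
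\[
\lambda^2\int e^{-2\delta|s|}|v|^2\,ds\lesssim A .
\]
Considering the cases $s\geq-\log\lambda$ and $s<-\log\lambda$, we see that $\lambda^2w^2\leq\lambda^{2+2\delta}e^{-2\delta|s|}+V$. Hence $\lambda^2\|wv\|^2\lesssim\lambda^{2\delta}A$.

Finally, multiply the equation by $w^2\bar v$ and integrate. As $V\geq0$ and $|w'|\leq w$, this gives $\|wv'\|^2\lesssim\lambda^2\|wv\|^2+A$. We conclude that
\[
\big(\|wv'\|+\lambda\|wv\|\big)^2\lesssim\lambda^{2\delta}A\leq\lambda^{2\delta}\|w^{-1}f\|\big(\|wv'\|+\lambda\|wv\|\big),
\]
and the lemma follows. \qed

\section{Local estimates for space-time multipliers}\label{sec:mult}

A bounded Borel function $a(\tau,\xi)$ on $\R\times[\kappa,\infty)$ defines an operator $a(D_t,D)$ on $L^2(\R\times M^\circ)$, where $D_t=-i\partial_t$. We construct such an operator that acts locally and whose symbol does not vanish on the set $|\tau|=\xi$. As in \cite{CGT}, locality comes from a compactly supported Fourier transform.

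Fix an even Schwartz function $\varphi\geq0$ with $\varphi(0)>0$ and $\operatorname{supp}\hat\varphi\subset[-1,1]$. For $\mu>0$, put
\[
b_\mu:=\jb{\cdot}^{-\mu}*\varphi,\qquad
k_\mu(\tau,\xi):=b_\mu(\xi)\big(\varphi(\tau-\xi)+\varphi(\tau+\xi)\big),\qquad K_\mu:=k_\mu(D_t,D).
\]
Then $K_\mu$ is self-adjoint. Since $b_\mu\approx\jb{\cdot}^{-\mu}$ and $|b_\mu'|\lesssim\jb{\cdot}^{-\mu}$, we have for $\tau\in\R$ and $\xi\geq0$
\begin{equation}\label{eq:k}
k_\mu(\tau,|\tau|)\approx\jb{\tau}^{-\mu},\qquad
|k_\mu|+|\partial_\xi k_\mu|\lesssim\jb{\xi}^{-\mu}\jb{|\tau|-\xi}^{-1}.
\end{equation}

\begin{proposition}\label{prop:K}
If $(q,r,\mu)$ is admissible and $\delta$ is sufficiently small, then
\[
\|K_\mu G\|_{L^q_tL^r_z}\lesssim\|WG\|_{L^2_{t,z}},\qquad G\in L^2(\R\times M^\circ).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:K}}
We use a form of the standard transference principle; compare \cite[Lemma 2.9]{Tao}.

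\begin{lemma}\label{lem:transfer}
Let $(q,r,\mu)$ be admissible and $1/2<b\leq1$. If $|a(\tau,\xi)|\leq\xi^{-\mu}\jb{|\tau|-\xi}^{-b}$, then
\[
\|a(D_t,D)G\|_{L^q_tL^r_z}\lesssim\|G\|_{L^2_{t,z}},
\]
with a constant independent of $a$.
\end{lemma}

Choose $q_1\geq q$ with $q_1>2$ such that $(q_1,r,\mu)$ is admissible. Take $\delta$ so small that the exponent in Proposition \ref{prop:W} satisfies $p\leq\min\{q_1,r\}$.

The operator $K_\mu$ is convolution in time with $\pi^{-1}\hat\varphi(t)\cos(tD)b_\mu(D)$. Here $b_\mu(D)=(2\pi)^{-1}\int\hat b_\mu(t')\cos(t'D)\,dt'$, and $\hat b_\mu$ is integrable and supported in $[-1,1]$. By finite speed of propagation, the values of $K_\mu G$ on $I_j\times E_\alpha$ depend only on those of $G$ on $I_j^*\times E_\alpha^*$. Here $I_j^*=[j-1,j+2]$, and $E_\alpha^*$ is the closed $2$-neighborhood of $E_\alpha$. So \eqref{eq:k} and Lemma \ref{lem:transfer} give
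\[
\|K_\mu G\|_{L^{q_1}(I_j;L^r(E_\alpha))}\lesssim\|G\|_{L^2(I_j^*\times E_\alpha^*)} .
\]
We take the $\ell^p$ norm in $\alpha$. Using $2\leq p\leq\min\{q_1,r\}$, Minkowski's inequality on both sides, and then \eqref{eq:embed}, we obtain
\[
\|K_\mu G\|_{L^q(I_j;L^r)}\leq\|K_\mu G\|_{L^{q_1}(I_j;L^r)}\lesssim\|G\|_{L^2(I_j^*;Z^p)}\lesssim\|WG\|_{L^2(I_j^*\times M^\circ)} .
\]
Since $q\geq2$, summing the squares over $j$ finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:transfer}}
We may assume that $a$ is supported in $\{\pm\tau\geq0\}$ for one choice of sign. By Plancherel's theorem,
\[
a(D_t,D)G=e^{\pm itD}D^{-\mu}v(t),\qquad \|v\|_{H^b(\R;L^2)}\lesssim\|G\|_{L^2_{t,z}} .
\]
Let $v_j(t):=\psi(t-j)v(t)$, where $\psi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. For $t\in I_j$, we have $v(t)=(2\pi)^{-1}\int e^{it\theta}\hat v_j(\theta)\,d\theta$. Proposition \ref{prop:local} and the Cauchy-Schwarz inequality therefore give
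\[
\|a(D_t,D)G\|_{L^q(I_j;L^r)}\lesssim\int\|\hat v_j(\theta)\|\,d\theta\lesssim\|v_j\|_{H^b(\R;L^2)} .
\]
The bound $\sum_j\|v_j\|_{H^b}^2\lesssim\|v\|_{H^b}^2$ is clear for $b=0,1$ and follows for $0<b<1$ by interpolation. Summing the squares over $j$ proves the lemma. \qed

\section{Strichartz estimates for the Klein-Gordon equation}\label{sec:main}

All parts of Theorem \ref{thm:main} follow from one retarded estimate. The exponents $\tq',\tr'$ are finite, so by density it is enough to consider $G\in C_c^\infty(\R\times M^\circ)$.

\begin{proposition}\label{prop:ret}
Let $(q,r,\mu)$ and $(\tq,\tr,\tmu)$ be admissible, and set
\[
\mathcal TG(t):=\int_{-\infty}^t\sin\big((t-t')D\big)D^{-\mu-\tmu}G(t')\,dt' .
\]
Then $\|\mathcal TG\|_{L^q_tL^r_z}\lesssim\|G\|_{L^{\tq'}_tL^{\tr'}_z}$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
We first derive the homogeneous estimate. Choose $\epsilon>0$ such that $(q,r,\mu-\epsilon)$ is admissible, and apply Proposition \ref{prop:ret} with both triples equal to this one. Together with its time reversal, it shows that
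\[
\mathcal SG(t):=\int_\R\sin\big((t-t')D\big)D^{-2\mu+2\epsilon}G(t')\,dt'
\]
is bounded from $L^{q'}_tL^{r'}_z$ to $L^q_tL^r_z$.

Let $\beta\in C^\infty(\R)$ vanish for $\tau\leq0$ and equal $\tau^{-2\epsilon}$ for $\tau\geq\kappa$. This is a symbol of negative order, so $\beta(D_t)$ is convolution with an integrable function and is bounded on $L^q_tL^r_z$. Moreover,
\[
2i\beta(D_t)\mathcal SG(t)=\int_\R e^{i(t-t')D}D^{-2\mu}G(t')\,dt' .
\]
The $TT^*$ argument and time reversal now give, for every admissible triple,
\begin{equation}\label{eq:hom}
\|e^{\pm itD}f\|_{L^q_tL^r_z}\lesssim\|D^\mu f\|,\qquad
\Big\|\int_\R e^{\mp itD}D^{-\mu}G(t)\,dt\Big\|\lesssim\|G\|_{L^{q'}_tL^{r'}_z}.
\end{equation}

With $G:=\mathbf 1_ID^{\mu+\tmu-1}F$, the solution of \eqref{eq:KG} on $I$ is
\[
\phi=\cos(tD)\psi_0+D^{-1}\sin(tD)\psi_1+\mathcal TG .
\]
Its $L^q_tL^r_z$ norm is controlled by \eqref{eq:hom} and Proposition \ref{prop:ret}. The energy norms of the first two terms are controlled by unitarity. Finally, $D^\mu\mathcal TG(t)$ and $D^{\mu-1}\partial_t\mathcal TG(t)$ are linear combinations of
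\[
e^{\pm itD}\int_0^te^{\mp it'D}D^{-\tmu}G(t')\,dt' .
\]
These are bounded in $L^2$, uniformly in $t$, by the second estimate in \eqref{eq:hom} for $(\tq,\tr,\tmu)$. \qed

\subsection{Proof of Proposition \ref{prop:ret}}
Put $\gamma:=\mu+\tmu$. Choose $0<\epsilon<1/2$ such that $(q,r,\mu-\epsilon)$ and $(\tq,\tr,\tmu-\epsilon)$ are admissible. Then fix $\delta\leq\epsilon/4$ so small that Proposition \ref{prop:K} applies to both triples.

For $\eta>0$, let $\mathcal T_\eta$ be obtained from $\mathcal T$ by inserting the factor $e^{-\eta(t-t')}$. It is the space-time multiplier with symbol
\[
\frac{m(\xi)}{\xi^2-(\tau-i\eta)^2},\qquad m(\xi):=\max\{\xi,\kappa\}^{1-\gamma}.
\]
As $\eta\to0$, we have $\mathcal T_\eta G(t)\to\mathcal TG(t)$ in $L^2$, locally uniformly in $t$. So it suffices to prove
\begin{equation}\label{eq:goal}
|(\mathcal T_\eta G,G')|\lesssim\|G\|_{L^{\tq'}_tL^{\tr'}_z}\|G'\|_{L^{q'}_tL^{r'}_z}
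\end{equation}
for $G,G'\in C_c^\infty$, uniformly in $0<\eta\leq1$. Here $(\cdot,\cdot)$ is the inner product of $L^2(\R\times M^\circ)$.

Let $k:=k_{\mu-\epsilon}k_{\tmu-\epsilon}$ and $c(\tau):=m(|\tau|)/k(\tau,|\tau|)$. By \eqref{eq:k}, $c(\tau)\approx\jb{\tau}^{1-2\epsilon}$. We split the symbol as
\begin{equation}\label{eq:split}
\frac{m(\xi)}{\xi^2-(\tau-i\eta)^2}
=k(\tau,\xi)\,\frac{c(\tau)}{\xi^2-(\tau-i\eta)^2}
+\frac{N(\tau,\xi)}{\xi^2-(\tau-i\eta)^2},\qquad N:=m-ck .
\end{equation}
The choice of $c$ makes $N$ vanish where $\xi=|\tau|$.

\medskip
\noindent\textbf{The first term.}
By Proposition \ref{prop:K}, duality and the Riesz representation theorem,
\[
K_{\tmu-\epsilon}G=WG_1,\qquad K_{\mu-\epsilon}G'=WG_1',\qquad
\|G_1\|\lesssim\|G\|_{L^{\tq'}_tL^{\tr'}_z},\qquad \|G_1'\|\lesssim\|G'\|_{L^{q'}_tL^{r'}_z}.
\]
The number $\zeta(\tau):=(\tau-i\eta)^2-\kappa^2$ lies outside $[0,\infty)$, and $\jb{\zeta(\tau)}\approx\jb{\tau}^2$. By Plancherel's theorem, the first term of \eqref{eq:split} contributes
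\[
\frac1{2\pi}\int_\R c(\tau)\big(WR(\zeta(\tau))W\hat G_1(\tau),\hat G_1'(\tau)\big)_{L^2(M^\circ)}\,d\tau
\]
to $(\mathcal T_\eta G,G')$. Estimate \eqref{eq:WRW} gives $c(\tau)\|WR(\zeta(\tau))W\|\lesssim\jb{\tau}^{8\delta-2\epsilon}\leq1$. This contribution is therefore $O(\|G_1\|\|G_1'\|)$, as required.

\medskip
\noindent\textbf{The second term.}
From \eqref{eq:k} and $\jb{\tau}\lesssim\jb{\xi}\jb{|\tau|-\xi}$, we get $|N|+|\partial_\xi N|\lesssim\jb{\xi}^{1-\gamma}$ for $\xi\geq0$, $\xi\neq\kappa$. Since $N$ is continuous and $N(\tau,|\tau|)=0$, it follows that
\[
|N(\tau,\xi)|\lesssim\jb{\xi}^{1-\gamma}\min\big\{1,\big||\tau|-\xi\big|\big\}.
\]
The denominator satisfies $|\xi^2-(\tau-i\eta)^2|\geq\big||\tau|-\xi\big|\,(|\tau|+\xi)$. For $\xi\geq\kappa$, we also have $|\tau|+\xi\gtrsim\xi^{1-2\epsilon}\jb{|\tau|-\xi}^{2\epsilon}$. So the second term of \eqref{eq:split} is bounded, uniformly in $\eta$, by a constant times
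\[
\Big(\xi^{-(\mu-\epsilon)}\jb{|\tau|-\xi}^{-\frac12-\epsilon}\Big)\Big(\xi^{-(\tmu-\epsilon)}\jb{|\tau|-\xi}^{-\frac12-\epsilon}\Big).
\]
It is thus a product of two symbols to which Lemma \ref{lem:transfer} applies, one for each triple. The first maps $L^2_{t,z}$ to $L^q_tL^r_z$, and by duality the second maps $L^{\tq'}_tL^{\tr'}_z$ to $L^2_{t,z}$. This proves \eqref{eq:goal} for all admissible exponents, including $q=\tq=2$, and completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AP} J.-P. Anker and V. Pierfelice, \emph{Wave and Klein-Gordon equations on hyperbolic spaces}, Anal. PDE 7 (2014), 953--995.

\bibitem{APV} J.-P. Anker, V. Pierfelice and M. Vallarino, \emph{The wave equation on hyperbolic spaces}, J. Differential Equations 252 (2012), 5613--5661.

\bibitem{Bou} J.-M. Bouclet, \emph{Resolvent estimates for the Laplacian on asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 7 (2006), 527--561; arXiv:math/0509622.

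\bibitem{BGH} N. Burq, C. Guillarmou and A. Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. 20 (2010), 627--656.

\bibitem{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace-Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CH1} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds I}, Comm. Partial Differential Equations 41 (2016), 515--578.

\bibitem{CH2} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds II}, Ann. Inst. Fourier 68 (2018), 1011--1075.

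\bibitem{CS} Y. Chen and H. F. Smith, \emph{Dispersive estimates for the wave equation on Riemannian manifolds of bounded curvature}, Pure Appl. Anal. 1 (2019), 101--148; arXiv:1808.01389.

\bibitem{DW} W. Dai and C. Wang, \emph{Strichartz estimates for Klein-Gordon equations on asymptotically hyperbolic manifolds with applications}, arXiv:2610.11827 (2026).

\bibitem{FH} R. Froese and P. Hislop, \emph{Spectral analysis of second-order elliptic operators on noncompact manifolds}, Duke Math. J. 58 (1989), 103--129.

\bibitem{Gui1} C. Guillarmou, \emph{Absence of resonance near the critical line on asymptotically hyperbolic spaces}, Asymptot. Anal. 42 (2005), 105--121.

\bibitem{Gui2} C. Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds}, Duke Math. J. 129 (2005), 1--37.

\bibitem{HSTZ} X. Huang, C. D. Sogge, Z. Tao and Z. Zhang, \emph{Lossless Strichartz and spectral projection estimates on unbounded manifolds}, arXiv:2504.07238.

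\bibitem{Kap} L. V. Kapitanskii, \emph{Some generalizations of the Strichartz-Brenner inequality}, Leningrad Math. J. 1 (1990), 693--726.

\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{Maz} R. Mazzeo, \emph{Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. 113 (1991), 25--45.

\bibitem{MM} R. Mazzeo and R. B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987), 260--310.

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson-Sj\"olin estimates}, J. Amer. Math. Soc. 6 (1993), 65--130.

\bibitem{SSWZ} Y. Sire, C. D. Sogge, C. Wang and J. Zhang, \emph{Strichartz estimates and Strauss conjecture on non-trapping asymptotically hyperbolic manifolds}, Trans. Amer. Math. Soc. 373 (2020), 7639--7668.

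\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations 25 (2000), 2171--2183.

\bibitem{ST} G. Staffilani and D. Tataru, \emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth coefficients}, Comm. Partial Differential Equations 27 (2002), 1337--1372.

\bibitem{Tao} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\bibitem{Tat} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002), 419--442.

\bibitem{Vod} G. Vodev, \emph{Local energy decay of solutions to the wave equation for nontrapping metrics}, Ark. Mat. 42 (2004), 379--397.

\end{thebibliography}

\end{document}
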